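\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\bP}{\mathbb{P}}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Rigidity]{Meridians, Aomoto complex, and rigidity of resonant line arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the lines that support a twisted first cohomology class of a
complex line arrangement, for a rank one local system or an Aomoto complex
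over any field. We prove that they are either concurrent or have an
absolutely bounded number of moduli. We also prove a sharp inequality for
actions of the fundamental group in which each meridian has exactly one
fixed point. As an application, we obtain a vanishing theorem, in any rank
and over any ring, that imposes no condition at points of multiplicity six
or more.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

It is a long-standing question whether the intersection lattice of a line
arrangement determines its first twisted cohomology groups, and in
particular the first Betti number of its Milnor fiber \cite{ps}. A natural
step is to ask which arrangements have twisted cohomology at all. Over
$\C$, classes of the Aomoto complex correspond to multinets \cite{ly,fy}.
Over finite fields this fails: the icosidodecahedral arrangement
\cite{yos} has a mod $2$ class of the kind sought by Torielli and
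Yoshinaga \cite{ty}, and it does not come from a multinet.

The purpose of this paper is to give a geometric restriction that holds
for all of these coefficients. The argument has two steps.
\[
\mbox{Twisted classes}
\stackrel{\mbox{(1)}}{\longrightarrow}
\mbox{Weights on multiple points}
\stackrel{\mbox{(2)}}{\longrightarrow}
\mbox{Rigidity}
\]
Let $\Def(\A)$ be the space of first order deformations of $\A$ that keep
all incidences. Its dimension bounds that of the realization space at
$\A$, projective motions included. Supports are defined in
\S\ref{subsec:support}.

\begin{Theorem}
\label{thm:rigid}
Let $\K$ be any field. Let $\A$ be the support of a nonzero first
cohomology class of a complex line arrangement, either for a nontrivial
rank one local system over $\K$ or for an Aomoto complex over $\K$ with
nonzero differential. If $\A$ is not a pencil, then
\[
\dim\Def(\A)<864.
\]
In the case of a local system with nontrivial monodromy around every line
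of $\A$, we have $\dim\Def(\A)<24$. The same bounds hold for every
arrangement with the same intersection lattice as $\A$.
\end{Theorem}

These bounds do not depend on the number of lines, the multiplicities, the
character or the field. In contrast, realization spaces of general
arrangements can be arbitrarily complicated \cite{mnev}.

Step (1) uses no linear structure, and it gives the following statement
about the fundamental group $G$ of the complement. We write $m_p$ for the
multiplicity of a point $p$, and $G_p\subset G$ for the local group at $p$.

\begin{Theorem}
\label{thm:fixed}
Let $\A$ be an arrangement of $n$ complex lines which is not a pencil.
Suppose that $G$ acts on a set, that each meridian has exactly one fixed
point, and that $G$ has none. Let $\X$ be the set of multiple points $p$
such that $G_p$ has no fixed point. Then
\begin{equation}
\label{eq:sharp}
\sum_{p\in\X}m_p(6-m_p)\geq 6n.
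\end{equation}
Moreover, $\X$ contains at least $2n/3$ points of multiplicity $3$, $4$ or
$5$, and more than $n^2/72$ points of multiplicity at most $6$.
\end{Theorem}

Equality holds in (\ref{eq:sharp}) for the braid arrangement and for the
Hessian arrangement. The theorem shows that, in the classical
non-resonance theorem for line arrangements (see \cite{esv,cdo}), the
conditions at points of multiplicity at least $6$ can be omitted
(Corollary \ref{cor:vanish}).

The closest earlier work is the following. Xie, Yu and Zheng \cite{xyz}
proved the inequality of Proposition \ref{prop:lef} for the complex
eigenspaces of the Milnor fiber, using holomorphic forms and the Hodge
index theorem. Combining it with Hirzebruch's inequality, they showed that
the eigenvalues have order at most $5$. Theorem \ref{thm:fixed} follows
their plan. To allow torsion and non-abelian coefficients, we replace
Hodge theory by a Lefschetz argument in the manner of Nori \cite{nori};
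see also \cite{bdy}. The quadratic form in \S\ref{sec:weights} is that of
Libgober and Yuzvinsky \cite{ly}. Step (2) adapts the method of design
matrices \cite{dsw}. In its block form it is due to Dvir, Garg, Oliveira
and Solymosi \cite{dgos}, who used it to bound the deformations of
$\delta$-Sylvester--Gallai configurations in terms of $\delta$. The
weights of step (1) take the place of their density hypothesis.

These results fall short of the question we began with. We neither decide
whether the first Betti number of the Milnor fiber is combinatorial, nor
exclude eigenvalues of order $5$.

The sections are arranged as follows. \S\ref{sec:pre} fixes notation and
states two quoted theorems. In \S\ref{sec:lef} we prove the basic
inequality for group actions. \S\ref{sec:weights} attaches weights to each
cohomology class and proves Theorem \ref{thm:fixed}. In \S\ref{sec:rigid}
we prove Theorem \ref{thm:rigid} and apply it to the integral homology of
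the Milnor fiber.

\section{Preliminaries}
\label{sec:pre}

\subsection{Conventions}

We use the following notation.
\begin{itemize}
\item $\A$ is a set of $n$ lines in $\C\bP^2$. It is a \emph{pencil} if
all of its lines pass through one point.
\item For $H\in\A$, $\widetilde H=\ker\alpha_H\subset\C^3$ is the
corresponding plane. For a point $p$, $\widetilde p\in\C^3$ is a
representative.
\item $\A_p$ is the set of lines through $p$, and $m_p=|\A_p|$. The point
$p$ is \emph{multiple} if $m_p\geq 2$.
\item $M$ is the complement of $\A$, and $G=\pi_1(M)$.
\item For a multiple point $p$, $G_p\subset G$ is the image of the
fundamental group of the part of $M$ in a small ball around $p$. It is
defined up to conjugacy. It is generated by meridians $g_1,\dots,g_{m_p}$
of the lines through $p$, whose product $z_p$ is central in $G_p$.
\end{itemize}

\subsection{Supports}
\label{subsec:support}

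Let $V$ be a $G$-module. A cocycle $\xi\colon G\to V$ defines an affine
action $v\mapsto gv+\xi(g)$ of $G$ on $V$. This action has a fixed point
if and only if the class of $\xi$ in $H^1(G,V)=H^1(M,V)$ is zero. The
\emph{support} of the class is the set of lines whose meridians act
nontrivially in the affine action. The action factors through the
fundamental group of the complement of the support.

Let $A^\bullet_\K$ be the Orlik--Solomon algebra of the cone over $\A$,
with generators $e_H$. Let $\eta=\sum a_He_H\neq0$. A nonzero class in
$H^1(A^\bullet_\K,\eta)$ is represented by an element $\omega=\sum b_He_H$
which is linearly independent of $\eta$ and satisfies
$\eta\wedge\omega=0$. Its \emph{support} is the set of lines $H$ with
$w_H:=(a_H,b_H)\neq0$. For every multiple point $p$,
\begin{equation}
\label{eq:local}
\mbox{the $w_H$ with $H\in\A_p$ span at most a line, or }
\sum_{H\in\A_p}w_H=0.
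\end{equation}
Indeed, by the Brieskorn decomposition the localizations satisfy
$\eta_p\wedge\omega_p=0$. Applying the derivation $\partial$ with
$\partial e_H=1$ gives $(\partial\eta_p)\omega_p=(\partial\omega_p)\eta_p$
(cf.\ \cite[Lemma 3.1]{ty}).

\subsection{First order deformations}

A first order deformation $\alpha_H+\varepsilon u_H$ of a line $H$ is
determined by the restriction of $u_H$ to $\widetilde H$.

\begin{Definition}
$\Def(\A)$ is the space of all $(u_H)\in\bigoplus_H\widetilde H^*$ such
that, for each multiple point $p$, there is $v\in\C^3$ with
$u_H(\widetilde p)+\alpha_H(v)=0$ for all $H\in\A_p$.
\end{Definition}

Any three lines through $p$ satisfy a relation $\sum r_H\alpha_H=0$ with
three nonzero coefficients. So every element of $\Def(\A)$ satisfies the
corresponding three-term equation
\begin{equation}
\label{eq:triple}
\sum r_H\,u_H(\widetilde p)=0.
\end{equation}

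\subsection{Two quoted theorems}

\begin{Theorem}[Zariski--Lefschetz; see {\cite[\S1]{fl}}]
\label{thm:zl}
Let $U\subset\C\bP^N$ be a smooth connected locally closed surface. For a
general hyperplane $\Pi$, the curve $U\cap\Pi$ is connected and
$\pi_1(U\cap\Pi)\to\pi_1(U)$ is surjective.
\end{Theorem}

\begin{Theorem}[Langer {\cite[Proposition 11.3.1]{langer}}]
\label{thm:langer}
If no point lies on more than $2n/3$ lines of $\A$, then
$\sum_p m_p\geq n^2/3+n$, where $p$ runs over the multiple points.
\end{Theorem}

\section{Fixed points of meridians}
\label{sec:lef}

Let $\B\subset\A$, and let $\X$ be a set of multiple points. For
$x\in\R^\B$, put
\[
x_p=\sum_{H\in\B,\ H\ni p}x_H,\qquad
Q(x)=\sum_{p\in\X}x_p^2-\Bigl(\sum_{H\in\B}x_H\Bigr)^2.
\]
For $H\neq H'$, the coefficient of $x_Hx_{H'}$ in $Q$ is $0$ if
$H\cap H'\in\X$, and $-2$ otherwise. Writing $|x|=(|x_H|)_H$, we therefore
have
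\begin{equation}
\label{eq:abs}
Q(|x|)\leq Q(x).
\end{equation}

In the rest of this section $G$ acts on a set $\Omega$, and $\B$ is a
nonempty set of lines whose meridians have exactly one fixed point. We
take $\X$ to be the set of multiple points $p$ on lines of $\B$ such that
$G_p$ has no fixed point.

\subsection{A section near the lines}

Let $Y$ be the blow-up of $\C\bP^2$ at $\X$. Let $D\subset Y$ be the union
of the strict transforms $D_H$ of the lines $H\in\B$. The action defines a
covering space of $M$ with fiber $\Omega$.

\begin{Lemma}
\label{lem:section}
There is an open neighborhood $N$ of $D$ in $Y$ such that the covering has
a continuous section over $N\cap M$.
\end{Lemma}

\begin{proof}
Let $\mathcal F$ be the sheaf of sections of the covering, and let
$j\colon M\to Y$ be the inclusion. The stalk of $j_*\mathcal F$ at $y$ is
the fixed point set of the local fundamental group at $y$. If $y\in D_H$,
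this group contains a meridian of $H$, so the stalk has at most one
element.

The stalk is also nonempty. If $y$ is a multiple point outside $\X$, this
holds by the definition of $\X$. At any other point of $D$, the divisor
$Y\setminus M$ has normal crossings. The local group is then abelian, so
it preserves the unique fixed point of the meridian.

Thus every stalk of $(j_*\mathcal F)|_D$ is a single point, and this sheaf
has a section. A section over a closed subset of a metrizable space
extends to an open neighborhood \cite[II.3.3.1]{god}.
\end{proof}

\subsection{The basic inequality}

\begin{Proposition}
\label{prop:lef}
If $G$ has no fixed point in $\Omega$, then $Q(x)\geq0$ for all
$x\in\R^\B$.
\end{Proposition}

\begin{proof}
Suppose that $Q(x)<0$. By (\ref{eq:abs}), approximation and scaling, we
may take the $x_H$ to be nonnegative integers. The divisor
$\Delta=\sum x_HD_H$ is effective and $\Delta^2=-Q(x)>0$, so $\Delta$ is
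big by Riemann--Roch. Hence, for some $k$, the linear system $|k\Delta|$
embeds a nonempty Zariski open set $U\subset M$ as a locally closed
subvariety of a projective space.

Let $N$ be as in Lemma \ref{lem:section}. The section of
$\mathcal O_Y(k\Delta)$ that defines $k\Delta$ has no zero on the compact
set $Y\setminus N$. The same is true of all nearby sections. So we can
choose $C\in|k\Delta|$ which is contained in $N$ and is general in the
sense of Theorem \ref{thm:zl}. Both maps
\[
\pi_1(C\cap U)\longrightarrow\pi_1(U)\longrightarrow G
\]
are then surjective. The covering has a section over $C\cap U$. Therefore
$G$ has a fixed point, a contradiction.
\end{proof}

\section{Weights on multiple points}
\label{sec:weights}

\subsection{Admissible pairs}

The following notion depends only on the intersection lattice.

\begin{Definition}
\label{def:adm}
Let $\B\subset\A$ be nonempty, and let $\X$ be a set of multiple points.
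The pair $(\B,\X)$ is \emph{admissible} if
\begin{itemize}
\item[$(i)$] each $p\in\X$ lies on at least three lines of $\A$, of which
at least two are in $\B$;
\item[$(ii)$] $H\cap H'\in\X$ whenever $H\in\B$ and $H'\in\A\setminus\B$;
\item[$(iii)$] $Q\geq0$ on $\R^\B$.
\end{itemize}
\end{Definition}

\begin{Proposition}
\label{prop:adm}
The arrangement $\A$ has an admissible pair in each of the following cases.
\begin{itemize}
\item[$(1)$] $G$ has an action as in Theorem \ref{thm:fixed}. In this case
$(\A,\X)$ is admissible.
\item[$(2)$] $\A$ is the support of a nonzero class for a character
$\chi\colon G\to\K^\times$, $\chi\neq1$. If $\chi$ is nontrivial on every
meridian, we may take $\B=\A$.
\item[$(3)$] $\A$ is the support of a nonzero class in
$H^1(A_\K^\bullet,\eta)$, $\eta\neq0$.
\end{itemize}
\end{Proposition}

\begin{proof}
(1) At a double point the local group is abelian, so it has a fixed point.
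This gives $(i)$. Condition $(ii)$ is empty, and $(iii)$ is Proposition
\ref{prop:lef}.

(2) Consider the affine action on $\K$. Let $\B$ be the set of lines on
whose meridians $\chi$ is nontrivial. These meridians have exactly one
fixed point. Define $\X$ as in \S\ref{sec:lef}, so that $(iii)$ holds. The
other meridians act by nonzero translations, which gives $(ii)$.

As in (1), $\X$ contains no double point. If exactly one line of $\B$
passes through $p$, then $\chi(z_p)\neq1$. In that case the central
element $z_p$ has a unique fixed point, which is fixed by $G_p$, so
$p\notin\X$. This gives $(i)$.

(3) Give $H$ the color $[w_H]\in\bP^1(\K)$. At least two colors occur. Let
$\X$ be the set of points where two different colors meet. Fix $p\in\X$
and any color $c$. By (\ref{eq:local}), the images of the vectors $w_H$,
$H\in\A_p$, in $\K^2/c$ have sum zero, and they are not all zero. Hence at
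least two lines through $p$ are not of color $c$. Taking for $c$ a color
present at $p$, we see that $m_p\geq3$.

The form $Q$ on $\R^\A$ is the orthogonal sum of its restrictions to the
color classes. It is nonnegative on the hyperplane $\sum x_H=0$, so at
most one of these restrictions takes a negative value. If there is such a
color class, let $\B$ be its complement. Otherwise let $\B=\A$. Then
$(i)$, $(ii)$ and $(iii)$ hold.
\end{proof}

\begin{Remark}
One cannot always take $\B=\A$ in (3). The icosidodecahedral arrangement
\cite{yos} has $16$ lines, and its points of multiplicity greater than two
are $15$ quadruple points. Hence $Q(1,\dots,1)\leq 240-256<0$.
\end{Remark}

\subsection{Construction of the weights}

\begin{Lemma}
\label{lem:weights}
Suppose that $\A$ is not a pencil and that $(\B,\X)$ is admissible. There
are numbers $\beta_p\geq0$, vanishing for $p\notin\X$, with the following
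properties.
\begin{itemize}
\item[$(1)$] $\tau:=\sum_p\beta_p^2\leq1$.
\item[$(2)$] $\sum_{p\in H}\beta_p$ equals $1$ for $H\in\B$, and equals
$\tau$ for $H\in\A\setminus\B$.
\item[$(3)$] $\tau-\beta_q^2>1/3$ for every point $q$.
\item[$(4)$] If $\B=\A$, then $\tau-\beta_q^2>1/2$ and $m_q<2n/3$ for
every $q$, and $\beta_p+\beta_q\leq1$ for $p\neq q$.
\end{itemize}
\end{Lemma}

\begin{proof}
The nonnegative quadratic form $Q$ attains a minimum on the affine
hyperplane $\sum_{H\in\B}x_H=1$. By (\ref{eq:abs}), replacing a minimizer
$x$ by $|x|/\sum|x_H|$ gives another minimizer. So we may assume $x\geq0$.

Define $\tau$ by $1/\tau=\sum_{p\in\X}x_p^2=1+Q(x)$, and put
$\beta_p=\tau x_p$ for $p\in\X$. Then (1) holds. By the Lagrange
condition, $\sum_{p\in H\cap\X}x_p$ is independent of $H\in\B$.
Multiplying by $x_H$ and summing shows that its value is $1/\tau$. For
$H\notin\B$, the same sum equals $1$ by Definition \ref{def:adm} $(ii)$.
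This proves (2).

Fix a point $q$. Let $s$ lines of $\B$ pass through $q$, and let $k$ lines
of $\B$ miss it. We have $k\geq1$. Otherwise, a line of $\A$ missing $q$
would meet a line of $\B$ at a point lying on no other line of $\B$,
contrary to $(i)$ and $(ii)$.

For $p\in\X\setminus\{q\}$, let $k_p$ be the number of lines of $\B$ that
contain $p$ and miss $q$. By $(i)$ we have $k_p\geq1$, and $k_p\geq2$ if
$\B=\A$. Summing (2) over the $k$ lines gives
\begin{equation}
\label{eq:k}
k=\sum_{p\in\X\setminus\{q\}}k_p\beta_p,
\qquad\mbox{hence}\qquad
k^2\leq(\tau-\beta_q^2)\sum_p k_p^2.
\end{equation}
Counting pairs of lines, we find
\[
\sum_{k_p\geq2}k_p^2\leq2\sum_p k_p(k_p-1)\leq2k(k-1)<2k^2.
\]

Suppose that $k_p=1$ for some $p$. Then $p$ lies on exactly two lines of
$\B$, one of which contains $q$. By $(i)$ it also lies on a line
$H'\notin\B$, and $H'$ misses $q$. The line $H'$ meets the $s$ lines
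through $q$ at $s$ distinct points of $\X$. Each of these lies on a line
of $\B$ missing $q$, and these lines are distinct. Thus $s\leq k$, and
there are at most $sk\leq k^2$ points with $k_p=1$.

Consequently $\sum k_p^2<3k^2$, and $\sum k_p^2<2k^2$ if $\B=\A$. Now
(\ref{eq:k}) gives (3) and the first assertion of (4).

Finally let $\B=\A$. Then $\beta_q<1/\sqrt2<3/4$. By (2) and (\ref{eq:k}),
\[
s(1-\beta_q)\leq\sum_{p\neq q}\beta_p\leq k/2.
\]
So $s<2k$, that is, $m_q<2n/3$. If $p$ and $q$ lie on a common line of
$\A$, then $\beta_p+\beta_q\leq1$ by (2). If they do not, then
$\beta_p+\beta_q\leq x_p+x_q\leq1$.
\end{proof}

\subsection{Points of small multiplicity}

\begin{proof}[Proof of Theorem \ref{thm:fixed}]
The pair $(\A,\X)$ is admissible. Evaluating $Q$ at $(1,\dots,1)$ gives
\begin{equation}
\label{eq:lower}
\sum_{p\in\X}m_p^2\geq n^2.
\end{equation}
By Lemma \ref{lem:weights} (4), Theorem \ref{thm:langer} applies. Together
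with $\sum_pm_p(m_p-1)=n^2-n$, it gives
$\sum_pm_p(m_p-2)\leq\frac23n^2-2n$. All terms are nonnegative, so
\begin{equation}
\label{eq:upper}
\frac32\sum_{p\in\X}m_p(m_p-2)\leq n^2-3n.
\end{equation}
Subtracting (\ref{eq:upper}) from (\ref{eq:lower}) gives (\ref{eq:sharp}).
Since $m(6-m)\leq9$ and $\X$ has no double point, at least $2n/3$ points
of $\X$ have multiplicity $3$, $4$ or $5$.

Subtracting (\ref{eq:upper}) from $15/14$ times (\ref{eq:lower}) gives
$\sum_{p\in\X}m_p(7-m_p)>n^2/6$. Since $m(7-m)\leq12$, the last assertion
follows.
\end{proof}

\begin{Corollary}
\label{cor:vanish}
Suppose that $\A$ is not a pencil. Let $V$ be a local system of modules on
$M$, of any rank and over any ring, such that $1-g$ is invertible on $V$
for every meridian $g$. Then the restriction map
\[
H^1(M,V)\longrightarrow\bigoplus_{3\leq m_p\leq5}H^1(G_p,V)
\]
is injective. Moreover, $H^1(M,V)=0$ if there are fewer than $2n/3$ points
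$p$ with $3\leq m_p\leq5$ such that $z_p$ fixes a nonzero vector of $V$.
\end{Corollary}

\begin{proof}
The affine action of a nonzero class satisfies the hypotheses of Theorem
\ref{thm:fixed}. The set $\X$ consists of the points at which the class
restricts nontrivially. This gives the first assertion.

For $p\in\X$, the fixed points of $g_1,\dots,g_{m_p}$ are not all equal,
and the central element $z_p$ fixes each of them. The difference of two
distinct ones is a nonzero vector fixed by the linear part of $z_p$. This
gives the second assertion.
\end{proof}

\begin{Example}
A $k$-net gives a surjection from $G$ onto
$\langle g_1,\dots,g_k\mid g_1\cdots g_k=1\rangle$. For the $3$-net on the
braid arrangement, let the $g_i$ act on $\C$ by rotations of order $3$
about the vertices of an equilateral triangle. Then $n=6$, and $\X$
consists of four triple points. For the Hessian $4$-net, use the
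half-turns about the vertices of a parallelogram. Then $n=12$, and $\X$
consists of nine quadruple points. In both cases (\ref{eq:sharp}) is an
equality.
\end{Example}

\section{Rigidity}
\label{sec:rigid}

\subsection{A weighted rank bound}

Let $T_1,\dots,T_n$ be complex vector spaces of dimensions
$d_i\in\{1,2\}$. Consider finitely many linear forms on $\bigoplus T_i$,
\[
a_\rho=\sum_{i\in S_\rho}a_{\rho i},\qquad
|S_\rho|=3,\quad 0\neq a_{\rho i}\in T_i^*,
\]
with weights $\lambda_\rho>0$. Put
\[
c_i=\sum_{S_\rho\ni i}\lambda_\rho,\qquad
c_{ij}=\sum_{S_\rho\ni i,j}\lambda_\rho.
\]
The next lemma is a weighted form of the rank bound of \cite{dgos}, and
the proof uses their idea of rescaling the blocks.

\begin{Lemma}
\label{lem:rank}
Assume that all $c_i$ are positive. When $d_i=2$, assume also that the
forms $a_{\rho i}$ in any one line of $T_i^*$ have total weight at most
$c_i/2$. Then the common kernel of the $a_\rho$ has dimension less than
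\[
E=6\sum_\rho\lambda_\rho\max_{i\neq j\in S_\rho}
\frac{d_id_jc_{ij}}{c_ic_j}.
\]
\end{Lemma}

\begin{proof}
Fix bases of the spaces $T_i^*$. For Hermitian metrics $h_i$ on them, put
$\|a_\rho\|^2=\sum_i\|a_{\rho i}\|^2$ and
\[
\Phi(h)=\sum_\rho\lambda_\rho\log\|a_\rho\|^2
-\sum_i\frac{c_i}{3d_i}\log\det h_i.
\]
We first show that $\Phi$ is bounded below. By the inequality of
arithmetic and geometric means,
\[
3\Phi(h)\geq\sum_i\Bigl(\sum_{S_\rho\ni i}\lambda_\rho
\log\|a_{\rho i}\|^2-\frac{c_i}{d_i}\log\det h_i\Bigr).
\]
If $d_i=1$, the $i$-th term is constant.

Let $d_i=2$. Divide a circle of length $c_i$ into half-open arcs of
lengths $\lambda_\rho$, one for each $\rho$ with $i\in S_\rho$, so that
arcs with proportional $a_{\rho i}$ are consecutive. Let
$\nu_{\rho\sigma}$ be the length of the part of the arc $\rho$ whose
antipode lies in the arc $\sigma$. Then $\nu$ is symmetric and
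$\sum_\sigma\nu_{\rho\sigma}=\lambda_\rho$. By hypothesis,
$\nu_{\rho\sigma}=0$ when $a_{\rho i}$ and $a_{\sigma i}$ are
proportional. Hadamard's inequality reads
\[
\|a_{\rho i}\|^2\|a_{\sigma i}\|^2\geq
|\det(a_{\rho i},a_{\sigma i})|^2\det h_i.
\]
Taking logarithms and summing with weights $\nu_{\rho\sigma}/2$ bounds the
$i$-th term below by a constant.

The space of metrics is complete for its invariant Riemannian metric. So,
by Ekeland's principle, there is a sequence of points $h$ along which the
gradient of $\Phi$ tends to zero. In $h$-orthonormal bases, the $i$-th
component of the gradient is
\[
\sum_{S_\rho\ni i}\lambda_\rho
\frac{a_{\rho i}a_{\rho i}^*}{\|a_\rho\|^2}-\frac{c_i}{3d_i}I.
\]
Let $b_\rho$ be the vector with components
$b_{\rho i}=\sqrt{3d_i/c_i}\;a_{\rho i}/\|a_\rho\|$, and put
$P=\sum_\rho\lambda_\rho b_\rho b_\rho^*$. Along the sequence, the
diagonal blocks of $P$ tend to the identity.

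Write $s_{\rho i}=\|a_{\rho i}\|^2/\|a_\rho\|^2$. For $i\neq j$, the
Cauchy--Schwarz inequality bounds the Frobenius norm of the block $P_{ij}$:
\[
\|P_{ij}\|^2\leq\frac{9d_id_j}{c_ic_j}\,c_{ij}
\sum_{S_\rho\ni i,j}\lambda_\rho s_{\rho i}s_{\rho j}.
\]
The three numbers $s_{\rho i}$ have sum $1$, so the sum of
$s_{\rho i}s_{\rho j}$ over ordered pairs $i\neq j$ is at most $2/3$.
Hence $\sum_{i\neq j}\|P_{ij}\|^2\leq E$.

Let $d=\sum d_i$, and let $\kappa$ be the dimension of the common kernel.
The matrix $P$ has rank $d-\kappa$, so $(\tr P)^2\leq(d-\kappa)\tr(P^2)$.
In the limit, $d^2\leq(d-\kappa)(d+E)$. Therefore
$\kappa\leq dE/(d+E)<E$.
\end{proof}

We apply the lemma with the lines of $\A$ as indices. Let $\gamma_p\geq0$
be weights on the points with $m_p\geq3$. For each $p$ with $\gamma_p>0$,
take one form for each triple of lines through $p$, with weight
$\gamma_p/\binom{m_p-1}{2}$. Then
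\[
c_H=\sum_{p\in H}\gamma_p,\qquad
c_{HH'}=\frac{2\gamma_p}{m_p-1}\quad(p=H\cap H').
\]
The triples at $p$ have total weight $m_p\gamma_p/3$. Since
$m_p/(m_p-1)\leq3/2$, we obtain
\begin{equation}
\label{eq:E}
E\leq6\sum_p\gamma_p^2\max_{H\neq H'\in\A_p}
\frac{d_Hd_{H'}}{c_Hc_{H'}}.
\end{equation}

\subsection{Supports have boundedly many moduli}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
By Proposition \ref{prop:adm} there is an admissible pair $(\B,\X)$. We
use nothing else about $\A$, so the argument applies to every realization
of its lattice. Take the weights $\beta_p$ of Lemma \ref{lem:weights}.

We apply Lemma \ref{lem:rank} to the equations (\ref{eq:triple}), with
$T_H=\widetilde H^*$. Evaluations at distinct points of $H$ are not
proportional. So the hypothesis of the lemma says that $c_H>0$ and
$\gamma_p\leq c_H/2$ for $p\in H$.

\smallskip
\emph{The general case.} By Lemma \ref{lem:weights} (2) and (3), for any
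line $H$ and any $q\in H$,
\[
\sum_{p\in H\setminus\{q\}}\beta_p\geq\tau-\beta_q
>\frac13+\beta_q^2-\beta_q\geq\frac1{12}.
\]
Put $\gamma_p=\min(\beta_p,1/12)$. Then
$\sum_{p\in H\setminus\{q\}}\gamma_p\geq1/12\geq\gamma_q$, so the
hypothesis holds. If $\gamma_q=1/12$ for some $q\in H$, then
$c_H\geq1/6$. Otherwise $c_H\geq\tau>1/3$. Since $\sum\gamma_p^2\leq1$,
(\ref{eq:E}) gives $E\leq6\cdot4\cdot36=864$.

\smallskip
\emph{The case $\B=\A$.} If all $\beta_p\leq1/2$, take $\gamma=\beta$.
Then $c_H=1$ for all $H$, and $E\leq24$.

Suppose instead that $\beta_q>1/2$ for some $q$. For $u\in\Def(\A)$, the
vector $(u_H(\widetilde q))_{H\in\A_q}$ lies in a fixed space of dimension
$2$. So the subspace $\Def_q$ on which it vanishes has codimension at most
$2$.

For $H\in\A_q$, replace $T_H$ by the one-dimensional space of forms
vanishing at $\widetilde q$. Evaluation at any other point of $H$ is
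nonzero on this space. Take $\gamma_q=0$, and $\gamma_p=\beta_p$ for
$p\neq q$. The lines through $q$ have $d_H=1$ and $c_H=1-\beta_q>0$. The
other lines have $d_H=2$ and $c_H=1$. By Lemma \ref{lem:weights} (4),
$\gamma_p\leq1-\beta_q<1/2$, so the hypothesis holds.

At most one line through $q$ passes through a given point $p\neq q$. Hence
(\ref{eq:E}) gives
\[
E\leq6(1-\beta_q^2)\,\frac{2}{1-\beta_q}=12(1+\beta_q)<21,
\]
where we used $\beta_q<3/4$. Thus $\dim\Def(\A)\leq\dim\Def_q+2<23$.
\end{proof}

The same lemma with one-dimensional blocks gives a statement in higher
rank.

\begin{Corollary}
Let $G$ be the fundamental group of the projectivized complement of a
central complex hyperplane arrangement of rank $\ell\geq6$. If $G$ acts on
a set and each meridian has exactly one fixed point, then $G$ has a fixed
point.
\end{Corollary}

\begin{proof}
Suppose not. A general plane section $\A$ has the same fundamental group
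and the same intersections of codimension two, and it is not a pencil.
Proposition \ref{prop:adm} (1) and Lemma \ref{lem:weights} give weights
$\beta$ with $\B=\A$.

Take $T_H=\C$ and $\gamma=\beta$. As forms, use the three-term linear
relations among the equations of the original hyperplanes. Their common
kernel contains the vector of values of these equations at any point, so
it has dimension at least $\ell$. But $E\leq6$ by (\ref{eq:E}), so
$\ell<6$.
\end{proof}

\subsection{Milnor fibers}

Let $F=\{\prod_H\alpha_H=1\}\subset\C^3$ be the Milnor fiber.

\begin{Corollary}
Suppose that $\A$ is not a pencil. Let $\A'$ be any arrangement with the
same intersection lattice.
\begin{itemize}
\item[$(1)$] If $\dim\Def(\A')\geq24$, then $b_1(F)=n-1$.
\item[$(2)$] If $\dim\Def(\A')\geq864$, then $H_1(F,\Z)\simeq\Z^{n-1}$.
\end{itemize}
\end{Corollary}

\begin{proof}
Let $\K$ be algebraically closed. Since $F\to M$ is an $n$-fold cyclic
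covering,
\[
H^1(F,\K)=\bigoplus_{\lambda^n=1}H^1\bigl(M,\K[t]/(t-\lambda)^e\bigr).
\]
Here the meridians act by $t$, and $e$ is the common multiplicity of the
roots of $t^n-1$. For $\lambda\neq1$, the coefficient module is an
iterated extension of a rank one system with monodromy $\lambda$ around
every line. So the corresponding summand vanishes by Theorem
\ref{thm:rigid}. Taking $\K=\C$ proves (1).

For (2), it suffices to show that the summand for $\lambda=1$ has
dimension at most $n-1$ for every $\K$. This is clear if $e=1$. Let $e>1$,
so that $n=0$ in $\K$. Put $\eta=\sum_He_H\in H^1(M,\K)$ and
$R_j=\K[t]/(t-1)^j$. By Theorem \ref{thm:rigid}, the kernel of the cup
product with $\eta$ on $H^1(M,\K)$ is $\K\eta$.

For $2\leq j\leq e$, consider the exact sequence
$0\to R_{j-1}\to R_j\to\K\to0$. The map $H^0(M,R_j)\to H^0(M,\K)$ is zero,
so $H^1(M,R_{j-1})\to H^1(M,R_j)$ has a one-dimensional kernel. The map
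$H^1(M,R_j)\to H^1(M,\K)$ factors through $H^1(M,R_2)$. The connecting map
for $R_2$ is the cup product with $\pm\eta$, so the image lies in
$\K\eta$. Hence
\[
\dim H^1(M,R_j)\leq\dim H^1(M,R_{j-1})\leq\dots\leq\dim H^1(M,\K)=n-1.
\qedhere
\]
\end{proof}

\begin{Remark}
We do not expect the constants in Theorem \ref{thm:rigid} to be optimal.
The $3$-nets dual to three cosets of a subgroup of order at least $4$ in a
smooth cubic move in a family of dimension $11$. So the best bound in the
second assertion lies between $11$ and $23$. We also do not know whether
points of multiplicity $5$ are needed for the injectivity in Corollary
\ref{cor:vanish}. Removing them would exclude eigenvalues of order $5$,
the case left open in \cite{xyz}.
\end{Remark}

\begin{thebibliography}{99}

\bibitem{bdy} P. Bailet, A. Dimca, M. Yoshinaga, A vanishing result for
the first twisted cohomology of affine varieties and applications to line
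arrangements. arXiv:1705.06022.

\bibitem{cdo} D. Cohen, A. Dimca, P. Orlik, Nonresonance conditions for
arrangements. \emph{Ann. Inst. Fourier} \textbf{53} (2003).

\bibitem{dgos} Z. Dvir, A. Garg, R. Oliveira, J. Solymosi, Rank bounds for
design matrices with block entries and geometric applications.
\emph{Discrete Analysis} (2018).

\bibitem{dsw} Z. Dvir, S. Saraf, A. Wigderson, Improved rank bounds for
design matrices and a new proof of Kelly's theorem. \emph{Forum Math.
Sigma} \textbf{2} (2014).

\bibitem{esv} H. Esnault, V. Schechtman, E. Viehweg, Cohomology of local
systems on the complement of hyperplanes. \emph{Invent. Math.}
\textbf{109} (1992).

\bibitem{fy} M. Falk, S. Yuzvinsky, Multinets, resonance varieties, and
pencils of plane curves. \emph{Compos. Math.} \textbf{143} (2007).

\bibitem{fl} W. Fulton, R. Lazarsfeld, Connectivity and its applications
in algebraic geometry. Lecture Notes in Math. \textbf{862}, Springer, 1981.

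\bibitem{god} R. Godement, \emph{Topologie alg\'ebrique et th\'eorie des
faisceaux}. Hermann, 1958.

\bibitem{langer} A. Langer, Logarithmic orbifold Euler numbers of surfaces
with applications. \emph{Proc. London Math. Soc.} \textbf{86} (2003).

\bibitem{ly} A. Libgober, S. Yuzvinsky, Cohomology of the Orlik--Solomon
algebras and local systems. \emph{Compositio Math.} \textbf{121} (2000).

\bibitem{mnev} N. Mn\"ev, The universality theorems on the classification
problem of configuration varieties and convex polytopes varieties. Lecture
Notes in Math. \textbf{1346}, Springer, 1988.

\bibitem{nori} M. Nori, Zariski's conjecture and related problems.
\emph{Ann. Sci. \'Ecole Norm. Sup.} \textbf{16} (1983).

\bibitem{ps} S. Papadima, A. Suciu, The Milnor fibration of a hyperplane
arrangement: from modular resonance to algebraic monodromy. \emph{Proc.
London Math. Soc.} \textbf{114} (2017).

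\bibitem{ty} M. Torielli, M. Yoshinaga, Resonant bands, Aomoto complex,
and real $4$-nets. arXiv preprint, April 2014.

\bibitem{xyz} B. Xie, C. Yu, Z. Zheng, Monodromy eigenvalues of Milnor
fibers for line arrangements. arXiv:2609.06416.

\bibitem{yos} M. Yoshinaga, Double coverings of arrangement complements
and $2$-torsion in Milnor fiber homology. \emph{Eur. J. Math.} \textbf{6}
(2020).

\end{thebibliography}

\end{document}
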